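# Confinement at finite atom number in a cold-atom quantum simulator for two-dimensional QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a cold-atom simulator for compact quantum electrodynamics (QED) in two spatial dimensions and prove that it confines. It uses the spin-changing collisions proposed by Ott, Zache, Jendrzejewski and Berges, with the two species rearranged into a checkerboard. At every gauge coupling, the potential between static charges grows at least linearly once the atom number per link exceeds a threshold independent of the system size. The result is non-perturbative in the atom number and in the density interactions, which must be non-repulsive between the species. The same theorem gives confinement for quantum link models of large finite spin and for electric-field cutoffs of order $1/g^2$.

*Introduction.* Ultracold atoms offer several routes to gauge theories beyond one dimension [1–5]. In the scheme of Ott et al. [1], each link carries a condensate of about $\bar n$ atoms, and the magnetic plaquette term is a single hetero-nuclear collision of the kind observed in Ref. [6]. Its main application is the confinement of electric charges [7]. Ref. [1] argues that confinement survives finite $\bar n$ and inter-species density interactions, using first-order perturbation theory around a variational state [8].

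Such an argument cannot settle the question for a large simulator. The imperfections act on every link, while the string tension is exponentially small at weak coupling. Finite approximations can also change the phase: $\mathbb Z_N$ gauge theory deconfines at weak coupling, as recalled in Ref. [9].

The rigorous results at weak coupling concern ideal Euclidean theories. Göpfert and Mack proved confinement for the Villain action [10], and Tomar recently extended it to the Wilson action [11]. Both proofs use continuous link angles, and neither covers the non-unitary link operators of a simulator. Truncation bounds [12] control the error of a quantum state, but with a cutoff that grows with the number of links.

Here we rearrange the scheme of Ref. [1] so that it becomes reflection positive, and prove linear confinement for the resulting atomic Hamiltonian. To our knowledge, this is the first volume-independent proof of confinement at arbitrarily weak coupling for finite-dimensional regularizations of compact QED. We use the duplication method of Ginibre [13], in the form developed for lattice Gaussians [14], together with chessboard estimates [15]. Transferring chessboard estimates from a limiting model to large quantum spins is an idea of Biskup, Chayes and Starr [16].

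*Lattice gauge theory with finite links.* Take the square lattice with periods $(N,N)$ and $(N,-N)$, where $N$ is even. A site has type A if both coordinates are even and type B if both are odd. The remaining sites are called mixed. The four links at an A or B site form a *star*.

Every link lies in exactly one star. Every plaquette $p$ contains a horizontal and a vertical link of an A star and of a B star, labelled $Ah,Av,Bh,Bv$. We orient links away from A sites and towards B sites.

Each link $l$ has states $|j\rangle$ with $j$ in an interval $I\subset\mathbb Z$, and operators
$$\hat E|j\rangle=j|j\rangle,\qquad \hat W|j\rangle=w(j)|j+1\rangle ,$$
where $w(j)=0$ unless $j,j+1\in I$. We consider
$$\hat H=H_{\rm el}(\hat E)-K\sum_p\big(\hat W_{Ah}\hat W_{Bv}\hat W^\dagger_{Bh}\hat W^\dagger_{Av}+{\rm h.c.}\big),\tag{1}$$
with $K>0$ and
$$H_{\rm el}=\frac\chi2\sum_lE_l^2+\frac{\chi'}2\sum_p(E_{Ah}E_{Av}+E_{Bh}E_{Bv})+\frac\delta2\sum_p(E_{Ah}+E_{Av})(E_{Bh}+E_{Bv}).\tag{2}$$
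The charge ${\rm div}\,\hat E$ is conserved at every site. Since each link borders two plaquettes,
$$H_{\rm el}\ge\frac{\chi_0}{2}\sum_lE_l^2,\qquad \chi_0=\chi-|\chi'|-2|\delta| .$$

We call the case $I=\mathbb Z$, $w=1$ the rotor model. For $\chi'=\delta=0$, $\chi=e^2$ and $K=1/(2a_s^2e^2)$ it is the Kogut–Susskind Hamiltonian [17], with lattice spacing $a_s$ and coupling $g^2=e^2a_s$.

General links have *accuracy* $\epsilon$ if
$$0\le w(j)\le3,\qquad |w(j)-1|\le\epsilon\,e^{|j|}\qquad\text{for all }j\in\mathbb Z.\tag{3}$$
The sharp cutoff $|E|\le S$ has accuracy $e^{-S}$. A quantum link [18] of integer spin $S$ has $w(j)^2=1-j(j+1)/[S(S+1)]$, and has accuracy $S^{-2}$ because $j(j+1)\le e^{|j|}$. For $\chi'=\delta=0$, both models are independent of the link orientation and are the usual translation-invariant ones.

*Cold-atom implementation.* As in Ref. [1], an optical well sits at each plaquette centre and holds two bosonic species, each with spin states $0$ and $1$. A link mode is the symmetric orbital of the two wells next to that link. We change only the assignment of internal states:

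- Species A occupies the A stars, and species B the B stars.
- Spin state $0$ occupies the horizontal links, and spin state $1$ the vertical links.

Each of the four internal states thus sees its own array of double wells. We work at the level of description of Ref. [1]. Other orbitals and spin states are off resonance, tunnelling between double wells is suppressed, and the intra-species couplings of A and B are equal.

Collisions conserve species and total spin projection. Within a well they therefore either preserve all four occupations or exchange $A_1B_0\leftrightarrow A_0B_1$. Up to terms fixed by the total atom number,
$$\hat H_{\rm CA}=H_{\rm el}(\hat n-\bar n)-\lambda\sum_p\big(\hat b^\dagger_{Ah}\hat b^\dagger_{Bv}\hat b_{Bh}\hat b_{Av}+{\rm h.c.}\big),\tag{4}$$
with integer $\bar n$. Here $\chi$ couples atoms on the same link, $\chi'$ couples the two spin states of one species, and $\delta$ couples the two species. The sign of $\lambda$ is reversed by $\hat b_{Ah}\to-\hat b_{Ah}$, so we take $\lambda>0$.

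Atoms never leave their star. A neutral star holds $4\bar n$ atoms, and a star with unit charge holds one more or one fewer. In these sectors, (4) is exactly (1) with
$$K=\lambda\bar n^2,\qquad I=[-\bar n,3\bar n+1],\qquad w(j)=\sqrt{1+(j+1)/\bar n}.$$
Since $|\sqrt{1+y}-1|\le|y|$, the atomic links have accuracy $\epsilon=1/\bar n$.

The layout also removes an anisotropy. For a uniform field, the inter-species term of Ref. [1] produces a Lorentz-violating energy proportional to $E_xE_y$. In (2) the sign of this product alternates between plaquettes, and the mean energy per plaquette is $\frac12(\chi+\delta)(E_x^2+E_y^2)$.

*Static potential.* Place charges $+1$ and $-1$ at two star centres that are $D$ links apart. Let $Z_{+-}$ and $Z$ be the traces of $e^{-\beta\hat H}$ in this sector and in the neutral sector. The static potential is
$$V=-\beta^{-1}\ln(Z_{+-}/Z).$$
For $\beta=\infty$ it is the difference of the two ground-state energies. Define
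$$\gamma=\max\{1,\sqrt{2K/\chi_0}\},\qquad\Omega=\gamma\chi_0 .$$

**Theorem.** *There is an absolute constant $C$ with the following property. Suppose that $\chi_0>0$, $\delta\le0$, and the links have accuracy $\epsilon\le e^{-C\gamma}$. Then for every power of two $N\ge e^{C\gamma}$, every $\beta\ge e^{C\gamma}/\Omega$ including $\beta=\infty$, and all positions of the two charges,*
$$V\ \ge\ \Omega\,\big(e^{-C\gamma}D-C\gamma\big).\tag{5}$$

For Kogut–Susskind couplings with $g\le1$ we have $\gamma=1/g^2$ and $\Omega=1/a_s$. The string tension is then at least $a_s^{-2}e^{-C/g^2}$, which has the form predicted by Polyakov [7]. Sufficient conditions are:

| Links | Condition, at any volume |
|---|---|
| Condensates, Eq. (4) | $\bar n\ge e^{C/g^2}$ |
| Integer spin $S$ | $S^2\ge e^{C/g^2}$ |
| Sharp cutoff $S$ | $S\ge C/g^2$ |

The next three sections prove the theorem. The letter $C$ denotes absolute constants that may change from line to line. We choose the energy unit so that $1\le\Omega\le2$, which gives
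$$\chi_0\ge1/\gamma,\qquad K\le\gamma .$$
Lemma 4 below provides powers of two $\ell,L\le e^{C\gamma}$ that depend only on $\gamma$. We use the remaining freedom in the unit to make $\beta/\ell$ an even integer. The ratio $N/L$ is also even, and the case $\beta=\infty$ follows as a limit.

*Heights and reflections.* Expand the trace in powers of $K$ in the electric basis. Each plaquette then carries a step function $x_p(t)$ with $x_p(0)=0$ and jumps $\pm1$. Let $\nu$ be the measure that gives each jump the weight $K\,dt$. The fields are
$$E_l(t)=E_l(0)+(\nabla x(t))_l,\qquad(\nabla x)_l=x_{{\rm left}(l)}-x_{{\rm right}(l)}.\tag{6}$$

Let $\mu$ be the finite measure $e^{-\int H_{\rm el}dt}d\nu$, summed over integer $E(0)$, with $E(\beta)=E(0)$ and no charge at mixed sites. The star sums $q_c=\sum_{l\in c}E_l$ are left free. Conditioning on $q_c=0$ for all stars gives the neutral rotor expectation $\langle\cdot\rangle_0$.

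The partition function of (1) in a sector is $\mu(R\,\mathbb 1_{\rm sector})$. The weight $R$ contains a factor $w(j)$ for every link transition $j\leftrightarrow j+1$, and the indicator that all fields stay in $I$.

Around each star $c$ draw the square *cell* whose corners are its four mixed neighbours. The cells form an $N\times N$ grid, and the plaquette centres are the midpoints of the cell sides.

The measure $\mu$ is reflection positive: it is invariant under each reflection $\theta$ described next, and $\mu(F\,\theta F)\ge0$ for real $F$ supported in one half of space-time. For time reflections, this follows by fixing $E$ on the two invariant time slices.

A spatial reflection in a line of cell sides exchanges A and B stars and relabels $E_l$ and $x_p$. It preserves (6), because it reverses the orientation of both the plane and the links. Fix $x_p$ on the two invariant lines. The halves are then coupled in only two ways:

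- Gauss's law at a mixed site on a line reads $G=\theta G$, where $G$ is the difference of its two link fields on one side.
- A plaquette on a line contributes $\exp(\frac{|\delta|}2\int T\,\theta T\,dt)$, where $T$ is the sum of its two link fields on one side. This uses $\delta\le0$.

Both are positive semidefinite kernels, and so is their product. This proves reflection positivity.

Now tile space-time by $\mathcal N$ blocks $\Lambda$ of $L\times L$ cells and duration $\ell$. Let $\theta_\Lambda$ carry a function on one reference block to $\Lambda$ by successive reflections. For nonnegative block functions, the chessboard estimate [15] states
$$\mu\Big(\prod_\Lambda\theta_\Lambda F_\Lambda\Big)\le\prod_\Lambda\|F_\Lambda\|,\qquad\|F\|=\mu\Big(\prod_\Lambda\theta_\Lambda F\Big)^{1/\mathcal N}.\tag{7}$$
The functional $\|\cdot\|$ is monotone and homogeneous. It is subadditive, as one sees by expanding the product and using (7). Cauchy–Schwarz gives $\|FF'\|^2\le\|F^2\|\,\|F'^2\|$.

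Let $\mathbb 1_0$ indicate that all stars of a block are neutral. The same properties hold for
$$[F]=\frac{\|F\mathbb 1_0\|}{\|\mathbb 1_0\|}=\Big\langle\prod_\Lambda\theta_\Lambda F\Big\rangle_0^{1/\mathcal N}.$$
A subscript $1$ will refer to unit blocks, consisting of one cell and one unit of time.

In a neutral block, Gauss's law gives $E=\nabla h$, with integer heights $h_p(t)$ that have the same jumps as $x_p$. These heights are unique up to one additive integer.

Let $h_c$ be the mean of the four heights around cell $c$. For a side $p$ of $c$, the difference $h_p-h_c$ is a combination of the four fields in $c$, with coefficients of modulus $\frac38,\frac38,\frac18,\frac18$. This has two consequences.

(H1) A height difference along a row of cells is a combination of the fields in the cells traversed, with coefficients of modulus at most $1$.

(H2) On $L\times L$ cells, $\sum_c(h_c-h_{\rm mean})^2\le L^2\sum_lE_l^2$.

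For (H2), note that $(h_p-h_c)^2\le\frac5{16}\sum_{l\in c}E_l^2$. Hence $\sum_{\langle cc'\rangle}(h_c-h_{c'})^2\le\frac52\sum_lE_l^2$. The spectral gap of the grid Laplacian is $4\sin^2(\pi/2L)\ge4/L^2$, and (H2) follows.

Let $\bar h_\Lambda$ be the space-time average of $h_c$ over $\Lambda$. A *face average* is the time average of the mean of the $L$ heights on one of its four spatial sides. A neutral block is *good* if
$${\rm dist}(\bar h_\Lambda,\mathbb Z)\le\tfrac14$$
and all four face averages differ from $\bar h_\Lambda$ by less than $\frac14$. Otherwise it is *bad*. This does not depend on the additive integer.

*Height locking in compact QED.* We show that bad blocks are rare in the rotor model. The first two lemmas adapt the inequalities of Refs. [13,14,19] to our jump paths.

Let $\omega$ consist of finitely many jump paths, with measure $\nu$, and finitely many integers, with counting measure. Impose finitely many homogeneous linear constraints. For a real quadratic form $\mathcal F(\omega,f)$ in $\omega$ and real parameters $f$, put
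$$\mathcal Z(f)=\int e^{-\mathcal F(\omega,f)},$$
assumed finite. Inequalities between forms refer to all $f$ and all real-valued $\omega$ that obey the constraints.

**Lemma 1.** *(a) The ratio $\mathcal Z(f)/\mathcal Z(0)$ does not decrease if $\mathcal F$ is replaced by a form $\mathcal F'\le\mathcal F$, or if constraints are dropped.*

*(b) In the normalized measure at $f=0$, every linear function $X(\omega)$ satisfies $\langle\cos X\rangle\ge e^{-\langle X^2\rangle/2}$.*

*Proof.* Take two copies and set $u=\omega+\omega'$, $v=\omega-\omega'$. A jump of either copy in either direction is a simultaneous jump of $u$ and $v$, and the four cases give the four pairs of signs. The integers in $u$ and $v$ are restricted only to have equal parities.

Given the collection $\xi$ of jump times and parities, the product measure is therefore $\nu_\xi(du)\nu_\xi(dv)$, with $\nu_\xi$ even. The constraints act separately on $u$ and $v$.

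(a) Put $U=(u,f)$, $U'=(v,f)$ and $\mathcal R=\mathcal F-\mathcal F'$, with associated bilinear form $\mathcal R(\cdot\,;\cdot)$. The parallelogram identity gives
$$\mathcal Z'(f)\mathcal Z(0)-\mathcal Z(f)\mathcal Z'(0)=\int\Gamma(U)\Gamma(U')\,2\sinh\frac{\mathcal R(U;U')}2,$$
where $\Gamma=e^{-\mathcal F'/2-\mathcal R/4}$. The hyperbolic sine is a positive combination of powers of a positive semidefinite kernel. The integral is thus nonnegative for each $\xi$. A constraint is the limit of an infinitely strong quadratic penalty, which gives the second claim.

(b) Given $\xi$, the variables $u,v$ are independent, identically distributed and symmetric. Let $\varphi_\xi$ be the conditional mean of $e^{iX(u)}$, which is real. Then
$$\langle\cos2X\rangle=\mathbb E\varphi_\xi^2\ge(\mathbb E\varphi_\xi)^2=\langle\cos X\rangle^4 .$$
Iteration gives $\langle\cos X\rangle\ge\langle\cos(2^{-r}X)\rangle^{4^r}$, and we let $r\to\infty$. ∎

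When we lower a form below, some sums over integers $k$ may become divergent. We then add $\eta k^2$ to both forms for these integers. The resulting bounds do not depend on $\eta$, and $\eta\to0$ follows by monotone convergence.

**Lemma 2.** *Suppose the quadratic action is at least $\frac1{4\gamma}\int\sum_lE_l^2\,dt$. Let*
$$X=\sum_l\int\alpha_lE_l\,dt+\sum_p\int\kappa_p\,dx_p,$$
*with $\kappa$ bounded and $\alpha$ constant on unit time intervals. Write $|\alpha|_2^2=\sum_l\int\alpha_l^2dt$, and likewise for $\kappa$. Then*
$$\ln\langle e^X\rangle\le\gamma|\alpha|_2^2+2\gamma\sum_p\int(\cosh\kappa_p-1)\,dt,\qquad\langle X^2\rangle\le2\gamma\big(|\alpha|_2^2+|\kappa|_2^2\big).\tag{8}$$

*Proof.* Add $-fX$ to the action, so that $\langle e^X\rangle=\mathcal Z(1)/\mathcal Z(0)$. Let $Y_i$ be the integrals of the link fields over unit intervals. By Lemma 1(a), we may lower the original action to $\sum_iY_i^2/4\gamma$.

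Replace $Y_i$ by $Y_i+sk_i$, with new integers $k_i$ constrained to vanish, and then drop all constraints. As $s\to0$, the sums $s\sum_{k_i}$ become Gaussian integrals, uniformly in $Y_i$. They contribute $e^{\gamma|\alpha|_2^2}$ to the ratio. The jumps become free Poisson processes and contribute $\exp[2K\sum_p\int(\cosh\kappa_p-1)dt]$.

This proves the first bound. Expanding it to second order in $X$ gives the second. ∎

A *free patch* consists of $\ell\times\ell$ cells over a time $\ell$, where $\ell$ is a power of two. Its heights have weight $\exp[-\frac1{4\gamma}\int\sum_l(\nabla h)_l^2dt]\,d\nu$. One initial height in a corner cell is fixed to zero, and there are no other boundary conditions. Let $\bar h$ be its space-time average, and define the periodic Gaussian
$$\vartheta_m(y)=\sqrt{m/2\pi}\,\sum_{k\in\mathbb Z}e^{-m(y+k)^2/2}.$$

**Lemma 3.** *For a free patch of any size and ${\rm dist}(f,\mathbb Z)\ge\frac18$,*
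$$\psi(f):=\frac{\langle\vartheta_1(\bar h-f)\rangle}{\langle\vartheta_1(\bar h)\rangle}\le1-e^{-C\gamma}.\tag{9}$$

*Proof.* Start from the unit block containing the fixed height $h_p(0)=0$. Its average is
$$\int_0^1(h_c-h_p)\,dt+\int_0^1(1-t)\,dx_p,$$
which has variance at most $C\gamma$ by (8).

Grow this box to the whole patch by doubling its three sides in turn. Doubling a side of length $s$ changes the average by half the mean, over the old box, of the height difference at separation $s$. The old box has volume at least $s^3$. For a spatial side we apply (H1), and for the time side we write the difference as a sum of jumps.

In both cases the change has the form $X$ of Lemma 2, with coefficients at most $s^{-2}$ supported in a cube of side $2s$. Its variance is at most $C\gamma/s$. Summing standard deviations over $s=1,2,4,\dots$ gives
$$\langle\bar h^2\rangle\le C\gamma .$$

By Lemma 1(b), the numbers $\phi_k=\langle\cos2\pi k\bar h\rangle$ lie in $[0,1]$, and $\phi_1\ge e^{-C\gamma}$. Poisson summation yields
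$$1-\psi(f)=\frac{\sum_ke^{-2\pi^2k^2}\phi_k\,(1-\cos2\pi kf)}{\sum_ke^{-2\pi^2k^2}\phi_k}.$$
All terms are nonnegative, and the denominator is less than $2$. Keeping $k=1$ proves (9), since $\gamma\ge1$. ∎

Physically, $\phi_1$ is a monopole fugacity. It stays positive for large patches because space-time has three dimensions. Each patch thus has a slight preference for integer mean height, and many patches together lock a block.

**Lemma 4.** *There are powers of two $\ell,L\le e^{C\gamma}$, depending only on $\gamma$, such that $[\mathbb 1_{\rm bad}]\le2^{-12}$.*

*Proof.* Let $M\ge64$ be a power of four. Let $\ell$ be the least power of two with $\ell\ge16M\gamma$, and put $L=2\sqrt M\,\ell$.

Divide the cell grid into $\ell\times\ell$ squares and select those with both indices even. Each block then contains $M$ patches, and no two selected squares touch. Call their space-time averages $\bar h_i$. Jensen's inequality and (H2) give
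$$\sum_{i\subset\Lambda}(\bar h_i-\bar h_\Lambda)^2\le\frac{L^2}{\ell^3}\int_\Lambda\sum_lE_l^2\,dt\le\frac1{4\gamma}\int_\Lambda\sum_lE_l^2\,dt.\tag{10}$$

Consider
$$\Phi(f)=\Big\langle\prod_\Lambda\vartheta_{2M}(\bar h_\Lambda-f_\Lambda)\Big\rangle_0 .$$
The sum in each $\vartheta_{2M}$ runs over the additive integer of that block. We may therefore treat the initial heights of every block as separate integer variables, tied to $E$ by the linear constraints $\nabla h=E$. Gauss's law and periodicity in time are linear constraints too. Up to a constant factor, $\Phi$ is then $\mathcal Z$ for
$$\mathcal F=\int H_{\rm el}\,dt+M\sum_\Lambda(\bar h_\Lambda-f_\Lambda)^2 .$$
Using (10), $H_{\rm el}\ge\frac1{2\gamma}\sum E_l^2$ and $\frac12(y+z)^2\le y^2+z^2$, we find
$$\mathcal F\ge\sum_\Lambda\sum_{i\subset\Lambda}\Big[\frac1{4\gamma}\int_i\sum_l(\nabla h)_l^2\,dt+\frac12(\bar h_i-f_\Lambda)^2\Big].$$
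Lower the form in this way and drop all constraints. The patches become independent, and all other variables cancel in the ratio. Lemma 1(a) gives
$$\Phi(f)\le\Phi(0)\prod_\Lambda\psi(f_\Lambda)^M\le\prod_\Lambda\sqrt{2M}\,\psi(f_\Lambda)^M,\tag{11}$$
where we used $\vartheta_{2M}\le1+\sqrt{M/\pi}\le\sqrt{2M}$.

By Chebyshev's inequality and $M\ge64$,
$$\mathbb 1\big({\rm dist}(y,\mathbb Z)>\tfrac14\big)\le2\int_{1/8}^{7/8}\vartheta_{2M}(y-f)\,df .$$
Inserting this in every block and using (9) and (11), we obtain
$$\big[\mathbb 1\big({\rm dist}(\bar h_\Lambda,\mathbb Z)>\tfrac14\big)\big]\le2\sqrt{2M}\,\exp(-Me^{-C\gamma}).$$

Next let $\Delta$ be a face average minus $\bar h_\Lambda$. By (H1), it has the form $X$ with $\kappa=0$ and $|\alpha_l|\le1/(L\ell)$, so $|\alpha|_2^2\le4/\ell$. Its reflected copies have disjoint supports, and (8) gives $[e^{s\Delta}]\le e^{4\gamma s^2/\ell}$. Taking $s=\pm\ell/(32\gamma)$ yields
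$$[\mathbb 1(\pm\Delta\ge\tfrac14)]\le e^{-\ell/(256\gamma)}\le e^{-M/16}.$$
Subadditivity now gives
$$[\mathbb 1_{\rm bad}]\le2\sqrt{2M}\,\exp(-Me^{-C\gamma})+8e^{-M/16}.$$
This is at most $2^{-12}$ for a suitable $M\le e^{C'\gamma}$, with $C'$ absolute. ∎

*Confinement in the quantum simulator.* We now restore the weight $R$. It is the product of the reflected copies of one unit-block function $R_1$, and likewise of one block function $R_\Lambda$. This is why we chose the checkerboard layout: the spatial reflections exchange occupation numbers and never require a particle-hole transformation, which bosons lack. In particular,
$$Z=\|R_\Lambda\mathbb 1_0\|^{\mathcal N}.\tag{12}$$

We first show that bad blocks remain rare. In a unit block, let $J$ count the jumps on the four sides, and let $Y=\sum_{l\in c}|\int E_l\,dt|$. Then $|E_l(t)|\le Y+J$ throughout the block.

The function $R_1$ is a product of $2J$ amplitudes and one indicator. By (3), each factor lies in $[0,3]$ and differs from $1$ by at most $\epsilon e^{Y+J}$. For the indicator, this holds because $j\notin I$ implies $w(j)=0$ and hence $\epsilon e^{|j|}\ge1$. Telescoping the product gives, for $r=1,2$,
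$$|R_1^r-1|\le(4J+1)\,3^{4J}\epsilon\,e^{Y+J}\le\epsilon\,e^{Y+8J}.$$

Summing over the four signs in $Y$ and using (8) gives $[e^{2Y}]_1\le16e^{16\gamma}$. To control $J$, let $Z_0(K)$ be the neutral rotor partition function. There are $2N^2$ plaquette terms of norm at most $2$, so
$$Z_0(K')\le e^{4(K'-K)N^2\beta}Z_0(K)\qquad(K'\ge K).\tag{13}$$
Each jump is counted in two cells. Taking $K'=e^{32}K$ therefore gives $[e^{16J}]_1\le e^{C\gamma}$. Subadditivity and Cauchy–Schwarz now imply
$$\big|[R_1^r]_1-1\big|\le\big[\,|R_1^r-1|\,\big]_1\le\epsilon':=\epsilon\,e^{C\gamma}.\tag{14}$$

We choose the constant in the theorem so large that $\epsilon'L^2\ell\le\frac14$. This is the only smallness condition on $\epsilon$, and it involves neither $N$ nor $\beta$. Since $[R_\Lambda^r]=[R_1^r]_1^{L^2\ell}$, Lemma 4 gives
$$\rho:=\frac{[R_\Lambda\mathbb 1_{\rm bad}]}{[R_\Lambda]}\le2^{-6}\Big(\frac{\sqrt{1+\epsilon'}}{1-\epsilon'}\Big)^{L^2\ell}\le\frac1{32}.\tag{15}$$

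Next we bound the blocks that contain a charge. Let $\mathbb 1_q$ indicate $q_c=q$ in a unit block, with $q=\pm1$. Each jump carries four amplitudes, so $\|R_1\mathbb 1_q\|_1^{N^2\beta}$ is at most a charged rotor partition function at coupling $81K$.

A charged rotor partition function never exceeds the neutral one. Indeed, it is a Fourier coefficient of ${\rm Tr}(e^{-\beta\hat H}\hat{\mathcal G})$ as a function of the gauge transformation $\hat{\mathcal G}$. This function is nonnegative, because the rotor heat kernel is positive in the link angles. Its zeroth coefficient, which is the neutral partition function, is therefore the largest. By (13) and (14),
$$\|R_1\mathbb 1_q\|_1\le e^{C\gamma}\|R_1\mathbb 1_0\|_1.\tag{16}$$
Applying (7) with unit blocks, a large block with one charged star has norm at most $e^{C\gamma\ell}\|R_\Lambda\mathbb 1_0\|$.

Finally, we show that the charges force bad blocks. Fix one of the $\beta/\ell$ time layers. Let $\Lambda_\pm$ be the blocks containing the charges, and let $d$ be their distance in the maximum norm on the block torus. The stars are $D/2$ cells apart in that norm, so
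$$d\ge \frac{D}{2L}-1 .$$
If $d\le1$, then (7) and (16) give $V\ge-C\gamma$, and $D\le4L$. This already implies (17) below.

Let $d\ge2$. The square of $(2d-1)^2$ blocks centred on $\Lambda_+$ embeds in the torus and excludes $\Lambda_-$. Suppose it contains a circuit of side-adjacent good blocks around $\Lambda_+$.

Continue the heights along this circuit by matching them on shared faces. In a good block, the integer nearest to $\bar h_\Lambda$ is also the unique integer nearest to each face average. This integer therefore never changes along the circuit. But one full turn shifts all heights by the enclosed charge, $\pm1$, by Gauss's law. Hence no such circuit exists.

By planar duality, there is a self-avoiding chain of $d-1$ bad neutral blocks that starts next to $\Lambda_+$, with consecutive blocks touching at least at a corner. There are at most $8^{d-1}$ such chains in each layer. Sum over the choices in all layers, apply (7), and divide by (12). With (15) and (16), this gives
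$$\frac{Z_{+-}}Z\le\big(e^{C\gamma\ell}(8\rho)^{d-1}\big)^{\beta/\ell}\le\big(e^{C\gamma\ell}\,4^{-(d-1)}\big)^{\beta/\ell}.$$
Therefore
$$V\ge\frac D{2L\ell}-C\gamma.\tag{17}$$
Since $L\ell\le e^{C\gamma}$, restoring the energy unit proves the theorem. ∎

*State preparation and observables.* The neutral sector is reached from the number state with $\bar n$ atoms on every link. To insert the charges, choose a path from the positive to the negative charge. Add one atom on each link traversed along its orientation, and remove one on each link traversed against it. The dynamics (4) preserves the resulting sector for any ramp of $\lambda$, and the electric field is read out as $\hat n_l-\bar n$.

Every state in this sector lies at least the amount (5) above the vacuum energy, however it was prepared. The bound also holds for the free energy below the temperature $\Omega e^{-C\gamma}$. A larger simulator therefore needs neither more atoms per link nor a lower temperature to confine.

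*Conclusions and outlook.* The checkerboard layout keeps the direct plaquette collisions of Ref. [1], bounds the link occupations, and cancels the $E_xE_y$ anisotropy. For this simulator, linear confinement holds at every coupling with a finite, volume-independent atom number. The proof also covers large-spin quantum link models and sharply truncated compact QED.

The constant $C$ is very large and has not been optimized, so the theorem does not certify the parameters of a particular experiment. We have not proved a spectral gap, nor that the string tension converges to that of the rotor model. Reflection positivity requires $\delta\le0$ and equal intra-species couplings. Repulsive $\delta$ and the original layout of Ref. [1] are not covered, and would need a replacement for the chessboard estimate.
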